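\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathcal{DD}}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\B}{\mathcal B}
\newcommand{\e}{\mathbf e}
\newcommand{\g}{\mathfrak g}
\newcommand{\rr}{\mathbf r}
\newcommand{\s}{\mathbf s}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Dim}{Dim}

\begin{document}

\title[Elliptic Nekrasov--Okounkov formulas]{Elliptic Nekrasov--Okounkov formulas for affine root systems and Macdonald identities in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove six product formulas for sums, over doubled distinct and self-conjugate partitions, of theta functions of hook lengths. They are elliptic extensions of Wahiche's $q$-Nekrasov--Okounkov formulas, which are recovered when the nome is $0$. We also prove an elliptic extension of the principally specialized Macdonald identity for every simple Lie algebra, including the five exceptional ones. In all cases a theta series of genus two is shown to be a Borcherds product.
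\end{abstract}

\maketitle

\section{Introduction and notations}

Every power of the Euler product has an expansion in terms of hook lengths. This is the content of the formula of Nekrasov--Okounkov \cite{NO} and Westbury \cite{We},
\begin{equation}\label{eq:NO}
\sum_{\lambda}T^{|\lambda|}\prod_{s\in\lambda}\Big(1-\frac{g^2}{h_s^2}\Big)=\prod_{n\ge1}(1-T^n)^{g^2-1},
\end{equation}
where $\lambda$ runs over all partitions and $h_s$ is the hook length of the box $s$. Han \cite{Ha} deduced it from the Macdonald identity \cite{Mac} of type $A$ by a polynomiality argument. It has a $q$-analogue \cite{DH}, a $(q,t)$-analogue \cite{CRV,RW} and modular versions \cite{WW,AW}. It also has an elliptic analogue, conjectured by Li--Liu--Zhou \cite{LLZ} and proved by Waelder \cite{Wae} using Hilbert schemes of points; see \cite[Appendix A]{RW}.

Less is known in other types. P\'etr\'eolle \cite{Pe} found the counterpart of \eqref{eq:NO} in type $C$. Wahiche \cite{W} obtained a $q$-analogue for each infinite family of affine root systems, and Lecouvey--Wahiche \cite{LW} recast these results in terms of affine Grassmannian elements. To our knowledge no elliptic formula has been given outside type $A$. We give such formulas here.

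Write $\e(x)=e^{2\pi ix}$, $p=\e(\tau)$, $q=\e(z)$, $T=\e(\sigma)$, and
\[
\vt(y)=\sum_{n\in\Z}(-1)^np^{(n+1/2)^2/2}\,\e\big((n+\tfrac12)y\big).
\]
We use the shorthand
\[
[x]:=\vt(xz)=p^{1/8}(q^{x/2}-q^{-x/2})\prod_{n\ge1}(1-p^n)(1-p^nq^x)(1-p^nq^{-x}).
\]
For $\varphi(\tau,z)=\sum_{k\ge0}\sum_lc(k,l)p^kq^l$, set
\begin{equation}\label{eq:B}
\B(\varphi;T):=\prod_{n\ge1}\prod_{k\ge0}\prod_l(1-T^np^kq^l)^{c(nk,l)}=\exp\Big(-\sum_{n\ge1}T^n\,\varphi|V_n\Big),
\end{equation}
where $\varphi|V_n=\frac1n\sum_{ad=n}\sum_{b\bmod d}\varphi\big(\frac{a\tau+b}d,az\big)$. Also put $\widehat\varphi(\tau,z)=\varphi(\tau,2z)$.

The main diagonal of a partition $\lambda$ is denoted by $\Delta$, its size by $d_\lambda$, and the conjugate of $\lambda$ by $\lambda'$. Let $\DD$, $\SC$ and $\DD'$ be the sets of partitions for which $\lambda_i-\lambda_i'$ equals $1$, $0$ and $-1$ respectively, for all $i\le d_\lambda$. These are the doubled distinct partitions, the self-conjugate partitions, and the conjugates of doubled distinct partitions. Set $\varepsilon_s=1$ if the box $s$ is strictly above $\Delta$ and $\varepsilon_s=-1$ otherwise; this is the statistic $\varepsilon'_s$ of \cite{W}. For a parameter $g$, define
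\[
W(\lambda):=\prod_{s\in\lambda}\frac{[h_s-\varepsilon_sg]}{[h_s]},\qquad
\widetilde W(\lambda):=W(\lambda)\prod_{s\in\Delta}\frac{[(g-h_s)/2]}{[(g+h_s)/2]},
\]
and
\begin{align*}
\varphi_C&=\frac{[g-1][g+2][g/2-1]}{[1][2][g/2+1]},&
\varphi_B&=\frac{[g+1][g+2]}{[1][2]},\\
\varphi_1&=\frac{[g+1][g+2][g/2-1]}{[1][2][g/2+1]},&
\psi_1&=\frac{[g+1]}{[1]},\\
\varphi_2&=\frac{[g-1][g+2]}{[1][2]},&
\psi_2&=-\frac{[g+1][(g-1)/2]}{[1][(g+1)/2]}.
\end{align*}

\begin{thm}[Elliptic Nekrasov--Okounkov formulas]\label{thm:NO}
Regard $u=q^{g/2}$ as an independent variable. In $\mathbb Q(q^{1/4},u^{1/2})[[p,T^{1/2}]]$ we have
\begin{align}
\sum_{\lambda\in\DD}T^{|\lambda|/2}\,\widetilde W(\lambda)&=\B(\varphi_C;T),\tag{a}\\
\sum_{\lambda\in\DD'}(-1)^{d_\lambda}T^{|\lambda|/2}\,W(\lambda)&=\B(\varphi_B;T),\tag{b}\\
\sum_{\lambda\in\DD'}(-1)^{d_\lambda}T^{|\lambda|/2}\,\widetilde W(\lambda)&=\B(\varphi_1;T)\,\B(\widehat\psi_1;T^2),\tag{c}\\
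\sum_{\lambda\in\SC}(-1)^{d_\lambda}T^{|\lambda|/2}\,W(\lambda)&=\B(\varphi_1;T)\,\B(\psi_1;T^{1/2}),\tag{d}\\
\sum_{\lambda\in\DD}T^{|\lambda|/2}\,W(\lambda)&=\B(\varphi_2;T)\,\B(\widehat\psi_2;T^2),\tag{e}\\
\sum_{\lambda\in\SC}T^{|\lambda|/2}\,\widetilde W(\lambda)&=\B(\varphi_2;T)\,\B(\psi_2;T^{1/2}).\tag{f}
\end{align}
\end{thm}

The $q$-Nekrasov--Okounkov formulas of \cite{W} outside type $A$ all follow from the case $p=0$; see Section~\ref{sec:confl}.

Hook length formulas of this kind need unbounded rank, but the underlying identity does not. Let $\g$ be a complex simple Lie algebra of rank $\ell$, with positive roots $R_+$, highest root $\theta$, Weyl vector $\rho$, Weyl group $\mathcal W$ and coroot lattice $Q^\vee$. Normalize the short roots to have squared length $2$, and put $H=(\theta,\rho)+(\theta,\theta)/2$. Set $\delta(w\rho+H\beta)=\operatorname{sgn}(w)$ for $w\in\mathcal W$ and $\beta\in Q^\vee$, and $\delta=0$ elsewhere. With Dedekind's function $\eta$, the Macdonald identity \cite{Mac,GSZ} reads
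\begin{equation}\label{eq:Mac}
\sum_{\s}\delta(\s)\,p^{|\s|^2/2H}\e((\s,y))=\eta(\tau)^{\ell-|R_+|}\prod_{\alpha\in R_+}\vt((\alpha,y))=:\vt_\g(y).
\end{equation}
The elliptic version of Weyl's dimension formula is
\[
\Dim(\rr):=\prod_{\alpha\in R_+}\frac{[(\alpha,\rr)]}{[(\alpha,\rho)]}.
\]

\begin{thm}\label{thm:Lie}
For every simple Lie algebra $\g$,
\[
Z_\g:=\sum_{\rr\ \mathrm{dominant}}\delta(\rr)\,T^{(|\rr|^2-|\rho|^2)/2H}\Dim(\rr)=\B\big(\Dim(\rho+\theta);T\big).
\]
\end{thm}

At $p=0$ this is the principally specialized Macdonald identity. In type $A$ it is a case of Waelder's theorem, by the hook length identity of \cite{DH}. For $\mathfrak{sl}_2$ it is the product expansion of the form $\Delta_{1/2}$ of Gritsenko--Nikulin \cite{GN}. We do not obtain a further $(q,t)$-deformation, and we do not treat the twisted types $E_6^{(2)}$ and $D_4^{(3)}$.

Section~\ref{sec:hook} converts hook length products into products over roots. Section~\ref{sec:theta} identifies our sums with theta series of genus two. In Section~\ref{sec:zeros} we show that, in the classical types, these series vanish only on Humbert surfaces, and that this forces a product expansion. Theorem~\ref{thm:NO} is proved in Section~\ref{sec:NO}. Theorem~\ref{thm:Lie} is proved in Section~\ref{sec:Lie}, where the exceptional types need a different argument. Two technical lemmas are left to the appendices.

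\section{Hook lengths products}\label{sec:hook}

Fix one of the sets $\mathcal F=\DD,\SC,\DD'$, and put $a_0=1,\frac12,0$ accordingly. The map $\lambda\mapsto A=\{h_s/2:s\in\Delta\}$ is a bijection from $\mathcal F$ onto the finite sets of positive elements of $a_0+\Z$. We have $|\lambda|/2=\sum_{a\in A}a$. The diagonal box attached to $a$ has arm $a+a_0-1$ and leg $a-a_0$.

Let $t\ge1$, $\nu\in\{0,\frac12\}$ and $g=2(t-\nu+a_0)$. Put $\varrho=(1-\nu,\dots,t-\nu)$ and
\[
\Pi(\rr)=\prod_{i=1}^t[2r_i]\prod_{i<j}[r_j-r_i][r_j+r_i].
\]
The next lemma is a variant of the hook length theorems of \cite[Section 4]{W}.

\begin{lm}\label{lm:hook}
Let $\lambda\in\mathcal F$ with $|\lambda|/2\le g/2-1$. Let $\rr$ be obtained from $\varrho$ by replacing the entry $g/2-a$ with $g/2+a$ for each $a\in A$. Then $(|\rr|^2-|\varrho|^2)/2g=|\lambda|/2$ and
\[
\frac{\Pi(\rr)}{\Pi(\varrho)}=\prod_{a\in A}(-1)^{2a-1}\times
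\begin{cases}W(\lambda)&\text{if }\nu=\frac12,\\ \widetilde W(\lambda)&\text{if }\nu=0.\end{cases}
\]
\end{lm}

\begin{proof}
The first assertion is clear. Moving only the entry $g/2-a$ multiplies $\Pi$ by
\[
\frac{[g+2a]}{[2a][g]}\,
\frac{\prod_{k=a+a_0}^{g+a-a_0}[k]}{\prod_{k=a_0-a,\,k\ne0}^{g-a-a_0}[k]}
=(-1)^{2a-1}\frac{[2a+g]}{[2a]}\prod_{k=1}^{a+a_0-1}\frac{[k-g]}{[k]}\prod_{k=1}^{a-a_0}\frac{[k+g]}{[k]},
\]
with an additional factor $[g/2-a]/[g/2+a]$ if $\nu=0$. When several entries move, each pair $a>b$ in $A$ contributes the correction $G(a+b)/G(a-b)$, where $G(x)=[x-g][x+g]/[x]^2$.

The hook lengths in the arm of the diagonal box attached to $a$ are obtained from $1,\dots,a+a_0-1$ by replacing $a-b$ with $a+b$ for every $b<a$ in $A$. The same rule, applied to $1,\dots,a-a_0$, gives those in the leg. The result follows.
\end{proof}

\section{Macdonald identities as theta series of genus two}\label{sec:theta}

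\subsection{Jacobi forms}
Let $J_M$ be the space of weak Jacobi forms of weight $0$ and index $M$ \cite{EZ}, with $J_M=0$ if $M\notin\Z$. The operator $V_n$ maps $J_M$ to $J_{nM}$. Consider a quotient $\prod_i[a_i]/[b_i]$ with nonzero integers $a_i,b_i$, such that $M=\frac12\sum(a_i^2-b_i^2)$ is an integer. It lies in $J_M$ as soon as its value at $p=0$ is a Laurent polynomial. Indeed, its order at a torsion point of order $d$ is the order of that polynomial at a primitive $d$-th root of unity.

In a form of index $M$, the \emph{order at} $x\in\mathbb R$ of the monomial $p^kq^l$ is $k+lx+Mx^2$. The monomial is \emph{polar} if this takes negative values, that is, if $l^2>4Mk$. Following \cite{GSZ}, $\ord(f,x)$ is the least order at $x$ of a monomial of $f$. It is $1$-periodic, it is additive in products, and it is locally a minimum of finitely many polynomials. Moreover $\ord([a],x)=\frac12(\{ax\}-\frac12)^2$, where $\{\cdot\}$ is the fractional part. We need the following form of the valence formula.

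\begin{lm}\label{lm:valence}
If $M>0$ and $0\ne D\in J_M$, then $\int_0^1\ord(D,x)\,dx\le0$. In particular $D$ has a polar monomial.
\end{lm}

\begin{proof}
For a prime $L$, let $F(\tau)$ be the product of $\e(Mi^2\tau/L^2)D(\tau,(i\tau+j)/L)$ over $0\le i,j<L$ with $(i,j)\ne(0,0)$. Then $|F|$ is $\mathrm{SL}_2(\Z)$-invariant. For large $L$ we have $F\ne0$, since $D(\tau,\cdot)$ has finitely many zeros modulo periods. By the maximum principle $F$ does not tend to $0$ at $i\infty$. Hence $\sum_{(i,j)}\ord(D,i/L)\le0$. Divide by $L^2$ and let $L\to\infty$.
\end{proof}

\subsection{Theta determinants}
For an integer $N\ge1$, $\nu\in\{0,\frac12\}$ and $\kappa=\pm1$, let $V(N,\nu,\kappa)$ be the $N$-dimensional space of functions on $\nu+\Z$ with $f(r+N)=\kappa f(r)$. It splits into even and odd parts $V^+$ and $V^-$. Take two such spaces $V,V'$ of dimensions $N\le N'$, and put $m=NN'$. On
\[
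\mathbb H_m=\{(\sigma,z,\tau):\im\tau>0,\ \im\sigma\im\tau>m(\im z)^2\}
\]
define, for $\xi\in\C^2$, the pairing
\[
\mathcal M(\xi)(f,f')=\sum_{r,s}f(r)f'(s)\,T^{r^2/2N}q^{rs}p^{s^2/2N'}\e(r\xi_1+s\xi_2).
\]
Suppose that $V^\pi$ and $V'^\pi$ have the same dimension $t$ for a sign $\pi$, and choose bases $(f_i)$ and $(f'_j)$. The associated \emph{theta determinant} is
\begin{equation}\label{eq:det}
\Theta=\det\big(\mathcal M(0)(f_i,f'_j)\big)
=\frac1{t!}\sum_{\rr,\s}\det(f_i(r_j))\det(f'_i(s_j))\,T^{|\rr|^2/2N}q^{(\rr,\s)}p^{|\s|^2/2N'}.
\end{equation}
Let $S(\sigma,z,\tau)=(-1/\sigma,\,z/\sigma,\,\tau-mz^2/\sigma)$. Poisson summation in $r$ shows that, up to a nowhere vanishing factor, $\Theta\circ S$ is the theta determinant obtained by the substitution
\begin{equation}\label{eq:Poisson}
V(N,\nu,\e(\nu'))\longmapsto V(N,\nu',\e(\nu)),\qquad \nu,\nu'\in\{0,\tfrac12\}.
\end{equation}

\begin{df}
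An \emph{admissible series of level $m=NN'$} is a series
\[
\Theta=\sum_{\rr,\s}\gamma(\rr,\s)\,T^{|\rr|^2/2N}q^{(\rr,\s)}p^{|\s|^2/2N'},
\]
summed over a positive definite rational lattice with $\gamma$ periodic, which factors as $\Theta=T^\omega\Theta_0Z$ as follows.
\begin{itemize}
\item $\Theta_0$ has index $m\omega$. It is the product of a nonzero constant, a power of $\eta$, and brackets $[b]$ with $b$ a positive integer.
\item $Z=1+\sum_{n\in\frac12\Z_{>0}}Z_nT^n$ with $Z_n\in J_{nm}$.
\end{itemize}
\end{df}

The coefficients of $\Theta$ in $T$ are Jacobi forms with a common multiplier. So the divisor of $\Theta$ is invariant under
\begin{equation}\label{eq:Jacobi}
z\mapsto z+1,\qquad\tau\mapsto\tau+1,\qquad(\sigma,z,\tau)\mapsto(\sigma-mz^2/\tau,\,z/\tau,\,-1/\tau).
\end{equation}

\subsection{The six families}
Take $\pi=-$, $V'=V(2t+2,0,1)$ and $V=V(g,\nu,\kappa)$, with the following data. The second column is the affine type whose Macdonald identity is carried by $V^-$ \cite{RS}; type $A^{(2)}_{2t}$ occurs in two normalizations.
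\[
\begin{array}{|c|c|c|c|c|c|}\hline
\text{formula}&\text{type}&\mathcal F&g&\nu&\kappa\\\hline
\text{(a)}&C_t^{(1)}&\DD&2t+2&0&+1\\
\text{(b)}&B_t^{(1)}&\DD'&2t-1&1/2&-1\\
\text{(c)}&A_{2t-1}^{(2)}&\DD'&2t&0&-1\\
\text{(d)}&D_{t+1}^{(2)}&\SC&2t&1/2&+1\\
\text{(e)}&A_{2t}^{(2)}&\DD&2t+1&1/2&+1\\
\text{(f)}&A_{2t}^{(2)}&\SC&2t+1&0&-1\\\hline
\end{array}
\]

\begin{prop}\label{prop:six}
In each case the theta determinant is admissible of level $g(2t+2)$. Its series $Z$ agrees, up to and including order $T^{g/2-1}$, with the corresponding sum in Theorem~\ref{thm:NO}. Except in cases {\rm(d)} and {\rm(f)}, $Z$ involves only integer powers of $T$.
\end{prop}

\begin{proof}
The space $V^-$ has a basis with $f_i(\varrho_j)=\delta_{ij}$. The sum over $\s$ in \eqref{eq:det} is evaluated by \eqref{eq:Mac} in type $C_t$. It shows that $\Theta$ is a nonzero multiple of $T^{|\varrho|^2/2g}\eta^{t-t^2}\Pi(\varrho)Z$, where
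\[
Z=\sum_{r_i>0,\ r_i\equiv\pm\varrho_i\bmod g}\ \prod_if_i(r_i)\ T^{(|\rr|^2-|\varrho|^2)/2g}\,\frac{\Pi(\rr)}{\Pi(\varrho)}.
\]
The exponents of $T$ lie in $\Z+(\nu+g/2)\Z$, and $\Pi(\rr)$ has index $(t+1)|\rr|^2$. At $p=0$ the quotient $\Pi(\rr)/\Pi(\varrho)$ is, up to sign, a symplectic or odd orthogonal character evaluated at $(q,\dots,q^t)$. Hence $Z_n\in J_{nm}$.

An entry $r_i\notin\{\varrho_i,g-\varrho_i\}$ contributes more than $g/2$ to the exponent of $T$. Since $f_i(g-\varrho_i)=-\kappa$, Lemma~\ref{lm:hook} identifies the remaining terms. Their sign is $\kappa^{d_\lambda}$ for $\DD$ and $\DD'$, and $(-\kappa)^{d_\lambda}$ for $\SC$.
\end{proof}

\subsection{Simple Lie algebras}
Put $\omega=|\rho|^2/2H=\dim\g/24$. By \eqref{eq:Mac},
\begin{equation}\label{eq:Thetag}
\Theta_\g:=\frac1{|\mathcal W|}\sum_{\rr,\s}\delta(\rr)\delta(\s)\,T^{|\rr|^2/2H}q^{(\rr,\s)}p^{|\s|^2/2H}=T^\omega\vt_\g(z\rho)\,Z_\g.
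\end{equation}
We have $\sum_{\alpha\in R_+}(\alpha,\rr)^2=H|\rr|^2$, and at $p=0$ the quotient $\Dim(\rr)$ is a specialized character. So $\Theta_\g$ is admissible of level $H^2$. It is symmetric in $\sigma$ and $\tau$, so by \eqref{eq:Jacobi} its divisor is $S$-invariant.

\section{Humbert surfaces and infinite products}\label{sec:zeros}

A \emph{Humbert surface} in $\mathbb H_m$ is defined by an equation
\begin{equation}\label{eq:Hum}
a(\sigma\tau-mz^2)+n\sigma+k\tau+lz+b=0
\end{equation}
with coprime integer coefficients and positive \emph{discriminant} $l^2-4m(nk-ab)$. It is irreducible.

\subsection{The zeros of theta determinants}
The proof below is close in spirit to the semi-homogeneous presentations of Mukai and Yanagida--Yoshioka \cite{YY}. We use standard facts on abelian surfaces from \cite{BL}. We also use Bogomolov's inequality \cite[Theorem 3.4.1]{HL}: a slope-semistable torsion-free sheaf of rank $r$ on a smooth complex projective surface satisfies $c_1^2-2r\operatorname{ch}_2\ge0$.

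\begin{prop}\label{prop:zeros}
Let $(\sigma,z,\tau)\in\mathbb H_m$ lie on no Humbert surface. Then $\mathcal M(\xi)$ has rank $N$ for generic $\xi$, and no theta determinant of $V,V'$ vanishes at $(\sigma,z,\tau)$.
\end{prop}

\begin{proof}
Let $\Omega=\left(\begin{smallmatrix}\sigma/N&z\\z&\tau/N'\end{smallmatrix}\right)$ and $X=\C^2/(\Z^2+\Omega\operatorname{diag}(N,N')\Z^2)$. By Humbert's criterion, the hypothesis means that $X$ has Picard number one. The entries of $\mathcal M$ are sections of a line bundle $L$ with $L^2=2m$, so $\mathcal M$ is a nonzero map
\[
E=V\otimes\mathcal O_X\longrightarrow E'=V'^*\otimes L.
\]

The group $K$ of translations preserving $L$ has order $m^2$. It is the sum of $K_1=\langle e_1/N,\Omega e_1\rangle$ and $K_2=\langle e_2/N',\Omega e_2\rangle$. On these two pairs of generators, the commutator pairing of $L$ is a primitive root of unity of order $N$ and $N'$ respectively.

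Up to a scalar factor, the generators of $K_1$ act on $\mathcal M$ through the automorphisms $f(r)\mapsto\e(r/N)f(r)$ and $f(r)\mapsto f(r-1)$ of $V$. Those of $K_2$ act in the same way through $V'$. Thus $\mathcal M$ is equivariant for projective actions of $K$ on $E$ and $E'$, which therefore have the same commutators. Computing on $E'$, the commutator on $K_1$ is that of $L$. Computing on $E$, the commutator on $K_2$ is trivial.

Let $\mathcal S\subset E'$ be a $K$-stable subsheaf of rank $r$, and write $c_1(\mathcal S)=kL$. Since $K$ preserves $\det\mathcal S$, the number $k$ is an integer. Comparing commutators on $\det\mathcal S$, and using the nonzero map $\det\mathcal S\to\bigwedge^rE'$, we get
\begin{equation}\label{eq:cong}
k\equiv r\pmod N,\qquad k\equiv0\pmod{N'},\qquad k\le r.
\end{equation}
Apply this to the saturation of the image of $\mathcal M$, for which $k\ge0$. If $r<N'$, then $k=0$ and $N$ divides $r$. So $r=N$ in all cases, which is the first assertion. If $N<N'$, the equality $k=0$ also shows that $\mathcal M$ drops rank only on a finite $K$-stable set $\Sigma$.

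Assume now that $\dim V^\pi=\dim V'^\pi$. The map $\mathcal M$ is equivariant for $\xi\mapsto-\xi$, acting on $V$ and $V'$ by parity. So it suffices to show that $\mathcal M(0)$ is injective.

Suppose that $N=N'$. The divisor of $\det\mathcal M$ has class $NL$, and descends to a curve of self-intersection $2$ on $X/K$. As the Picard number is one, this is a smooth curve of genus two. Hence $\det\mathcal M$ vanishes to order at most one at $0$. But it is an even function, because $V$ and $V'$ have odd parts of equal dimension. So $\det\mathcal M(0)\ne0$.

Suppose that $d=N'-N>0$, and let $\mathcal Q$ be the cokernel of $\mathcal M$. It has projective dimension at most one and is locally free exactly outside $\Sigma$, so it is torsion-free. It is also slope-semistable. Otherwise its maximal destabilizing subsheaf would have a $K$-stable preimage in $E'$ of rank less than $N'$. By \eqref{eq:cong} that subsheaf would have nonpositive slope, whereas $\mathcal Q$ has positive slope.

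The length of $\mathcal Q^{**}/\mathcal Q$ is $m^2j$ for an integer $j$, since $K$ acts freely. Bogomolov's inequality for $\mathcal Q^{**}$ gives
\[
0\le N'^2L^2-2d\big(\tfrac12N'L^2+m^2j\big)=2m^2(1-dj).
\]
If $0\in\Sigma$, then $d=j=1$. Near $0$ the sheaf $\mathcal Q$ is then the maximal ideal $\mathfrak m$ tensored with an equivariant line bundle. Up to a common sign character,
\[
\operatorname{coker}\mathcal M(0)=\mathfrak m/\mathfrak m^2,\qquad
\ker\mathcal M(0)=\operatorname{Tor}_1(\mathfrak m,\C)=\textstyle\bigwedge^2(\mathfrak m/\mathfrak m^2).
\]
These spaces have opposite parities. Hence $\dim V^\pi-\dim V'^\pi\in\{1,-2\}$, a contradiction.
\end{proof}

\subsection{From zeros to products}
The following is a converse theorem for Borcherds products \cite{Bo}, of the kind proved by Bruinier \cite{Br}. We need it at two cusps simultaneously and give a direct proof. Step 2 is a version of Eichler's criterion.

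\begin{prop}\label{prop:converse}
Let $\Theta$ and $\Theta^*$ be admissible series of level $m$, with associated series $Z$ and $Z^*$. Suppose that $Z$ involves only integer powers of $T$, that $\Theta\circ S$ and $\Theta^*$ have the same divisor, and that every zero of $\Theta$ lies on a Humbert surface. Put $\varphi=-Z_1$ and $\psi=-Z^*_{1/2}$. Then
\[
Z=\B(\varphi;T)\B(\widehat\psi;T^2),\qquad Z^*=\B(\varphi;T)\B(\psi;T^{1/2}).
\]
\end{prop}

\begin{proof}
\emph{Step 1: bounded discriminants.} By Baire's theorem, each component of the divisor of $\Theta$ is a Humbert surface. Being a theta series, $\Theta$ is a Siegel modular form for a congruence subgroup \cite{Ig}. Its divisor is algebraic on the quotient, so it has finitely many components modulo that group. Hence their discriminants are bounded by some $D_0$. The same holds for $\Theta^*$.

\emph{Step 2: multiplicities.} Attach to \eqref{eq:Hum} the matrix $Y=\left(\begin{smallmatrix}a&n\\k&b\end{smallmatrix}\right)$. The last two maps in \eqref{eq:Jacobi} generate the right action of $\mathrm{SL}_2(\Z)$ on $Y$. The map $\sigma\mapsto\sigma+1$ adds the first row to the second, and $S$ exchanges the rows with a sign. All of these fix $l$. The divisor of $\Theta$ is invariant under $\sigma\mapsto\sigma+1$, and that of $\Theta^*$ under $\sigma\mapsto\sigma+2$. So the divisor of $\Theta$ is invariant under the left action of the group $\Gamma^0(2)$ of matrices with even upper right entry.

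Suppose that $Y$ has coprime entries and $\det Y=-e$. Its orbit under $\Gamma^0(2)\times\mathrm{SL}_2(\Z)$ depends only on $e$ and on whether its first row is even. To see this, write $Y=\gamma\operatorname{diag}(1,-e)\gamma'$. The coset $\Gamma^0(2)\gamma$ is given by the first row of $\gamma$ modulo $2$. We may multiply $\gamma$ on the right by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\e&1\end{smallmatrix}\right)$. This identifies the rows $(1,0)$ and $(1,1)$, and also $(0,1)$ if $e$ is odd.

Denote the multiplicity of $\Theta$ along such a surface by $\mu_2(e,l)$ if the first row is even, and by $\mu_1(e,l)$ otherwise. For $\Theta^*$ the same rule applies to the second row.

If $a=0$ and $n>0$, the map $z\mapsto z+1$ replaces $b$ by $b+l$, and by iterating it we can make the entries of $Y$ coprime. Applying this map to $\Theta^*$ and $Y=\left(\begin{smallmatrix}0&1\\e&0\end{smallmatrix}\right)$ shows that $\mu_1(e,l)=\mu_2(e,l)$ for $e$ even and $l$ odd. Along any surface with $a=0$ and $n>0$ we therefore have:
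\begin{itemize}
\item $\Theta$ has multiplicity $\mu_2(nk,l)$ if $n$ is even, and $\mu_1(nk,l)$ otherwise;
\item $\Theta^*$ has multiplicity $\mu_2(nk,l)$ if $k,l,b$ are all even, and $\mu_1(nk,l)$ otherwise.
\end{itemize}

\emph{Step 3: products with these multiplicities.} By descending induction on $l^2-4me$, there are integers $c(e,l)$ and $c'(e/2,l)$, zero unless $0<l^2-4me\le D_0$, such that
\begin{align*}
\mu_2(e,l)-\mu_1(e,l)&=\sum_{j\ge1\text{ odd}}c'(j^2e/2,jl)\qquad(e\text{ even}),\\
\mu_1(e,l)&=\sum_{j\ge1}c(j^2e,jl)+\sum_{j\ge2\text{ even}}c'(j^2e/2,jl).
\end{align*}
Moreover $c'(\cdot,l)=0$ for odd $l$. With $n\ge1$ and $k,l\in\Z$, form the products
\begin{align*}
P&=\prod_{n,k,l}(1-T^np^kq^l)^{c(nk,l)}(1-T^{2n}p^kq^l)^{c'(nk,l)},\\
P^*&=\prod_{n,k,l}(1-T^np^kq^l)^{c(nk,l)}(1-T^{n/2}p^kq^l)^{c'(nk,2l)}.
\end{align*}
Consider a surface \eqref{eq:Hum} with $a=0$ and $n>0$. The factors of the first kind that vanish on it have monomial $(T^np^kq^l)^j$ with $j\ge1$. Those of the second kind in $P$ have monomial $(T^np^kq^l)^j$ with $jn$ even. Those of the second kind in $P^*$ have monomial $(T^np^kq^l)^{j/2}$ with $jk,jl,jb$ even. By Step 2, the total exponents are the multiplicities of $\Theta$ and $\Theta^*$.

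\emph{Step 4: $\log Z$ and $\log P$ have the same polar terms.} Fix a polar monomial $T^{n_0}p^{k_0}q^{l_0}$. Choose an irrational $x$ and $\epsilon>0$ so that
\[
w(n,k,l)=n(mx^2+\epsilon)+k+lx
\]
is negative at $(n_0,k_0,l_0)$ and vanishes at no nonzero rational triple. Let $P_x$ be the product of the factors of $P$ with $w<0$. There are finitely many of them, because
\[
w=n\epsilon+\frac{(2mnx+l)^2-(l^2-4mnk)}{4mn}.
\]

Take $\im\tau=v$ large and $\im z=xv$, and let $T$ range over the disc $\im\sigma\ge(mx^2+\epsilon)v$, of radius $R$. When $a\ne0$, equation \eqref{eq:Hum} with discriminant $D$ reads
\[
(a\sigma+k)(a\tau+n)-m(az-l/2m)^2=-D/4m.
\]
Since $|\det\Omega|\ge\det\im\Omega$ on the Siegel half-space, this forces $\im\sigma\im\tau-m(\im z)^2\le D/4m$. So for large $v$ no such component of the divisor meets our region. Nor does a surface with $a=n=0$, since $x$ is irrational. By Step 3, $Z/P_x$ is holomorphic and has no zero on the disc.

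On the boundary circle $\Theta$ is bounded, while $T^\omega$, $\Theta_0$ and $P_x$ have modulus at least $\exp(-Cv)$. Thus $\log|Z/P_x|\le C'v$ there, uniformly in the real parts of $\tau$ and $z$. By Carath\'eodory's inequality, the coefficient of $T^{n_0}$ in $\log(Z/P_x)$ has modulus at most $2C'vR^{-n_0}$. Its Fourier coefficient at $p^{k_0}q^{l_0}$ therefore has modulus at most $2C'v\exp(2\pi v\,w(n_0,k_0,l_0))$. Letting $v\to\infty$, this coefficient is zero. The same argument in the variable $T^{1/2}$ applies to $Z^*$ and $P^*$.

\emph{Step 5: conclusion.} By Step 4, the polar coefficients of $\varphi$ and $\psi$ are $c(k,l)$ and $c'(k,2l)$. Hence the coefficient of $T^n$ in $\log Z-\log\B(\varphi;T)-\log\B(\widehat\psi;T^2)$ is an element of $J_{nm}$ with no polar monomial. It vanishes by Lemma~\ref{lm:valence}. The proof for $Z^*$ is the same.
\end{proof}

\section{Elliptic Nekrasov--Okounkov formulas and confluences}\label{sec:NO}

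\subsection{Proof of Theorem \ref{thm:NO}}
By \eqref{eq:Poisson}, the map $S$ preserves the divisors of the theta determinants in cases (a) and (b). It takes case (c) to case (d), and case (e) to case (f). By Propositions~\ref{prop:six} and~\ref{prop:zeros}, Proposition~\ref{prop:converse} applies to these four pairs.

For large $t$, the coefficients $Z_1$ and $Z^*_{1/2}$ come from the partitions $(2)\in\DD$, $(1,1)\in\DD'$ and $(1)\in\SC$. We find in turn
\[
(\varphi,\psi)=(\varphi_C,0),\quad(\varphi_B,0),\quad(\varphi_1,\psi_1),\quad(\varphi_2,\psi_2).
\]
Now fix $n$ and $k$. In each formula, the coefficients of $T^np^k$ on the two sides are rational functions of $q^{1/4}$ and $u^{1/2}$. They agree at $u^{1/2}=q^{g/4}$ for infinitely many integers $g$, so they are equal. \qed

\subsection{Confluences}\label{sec:confl}
At $p=0$ we have $\B(\varphi;T)=\prod_{n,l}(1-T^nq^l)^{c(0,l)}$. For example,
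\[
\varphi_C\big|_{p=0}=\frac{u-q/u}{1-q}+\frac{qu^2+q^2u^{-2}-q-q^2}{(1-q)(1-q^2)},
\]
and (a) becomes
\begin{multline*}
\sum_{\lambda\in\DD}(-u)^{d_\lambda}T^{|\lambda|/2}\prod_{s\in\lambda\setminus\Delta}\frac{1-u^{-2\varepsilon_s}q^{h_s}}{1-q^{h_s}}\prod_{s\in\Delta}\frac{(1+uq^{h_s/2})(1-u^{-1}q^{h_s/2})}{1-q^{h_s}}\\
=\prod_{n,r\ge1}\frac{1-uq^{r-1}T^n}{1-u^{-1}q^rT^n}
\left(\frac{(1-u^2q^rT^n)(1-u^{-2}q^{r+1}T^n)}{(1-q^rT^n)(1-q^{r+1}T^n)}\right)^{\lceil r/2\rceil}.
\end{multline*}
This is the formula of type $C_t^{(1)}$ in \cite{W}. The formulas of types $A^{(2)}_{2t-1}$ and $D_t^{(1)}$ there come from (c) and (b). Those of types $B_t^{(1)}$, $A^{(2)}_{2t}$ and $D^{(2)}_{t+1}$ come from (a), (c) and (f), after changing $g$ to $-g$ and conjugating $\lambda$. Some cases also need $q\mapsto q^2$. A few signs and shifts in the version of \cite{W} that we consulted must be adjusted, as the coefficient of $T$ shows.

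As $z\to0$ with $g$ fixed, the nome disappears and $\B(\varphi;T)$ tends to $\prod_n(1-T^n)^{\varphi(\tau,0)}$. This gives expansions of eta quotients as in \cite{Pe,W}.

\section{The identity for simple Lie algebras}\label{sec:Lie}

Put $\varphi=\Dim(\rho+\theta)$. In terms of characters, the Macdonald identity says that
\[
\sum_{\rr\text{ dominant}}\delta(\rr)T^{(|\rr|^2-|\rho|^2)/2H}\chi_{\rr-\rho}=\prod_{n\ge1}\det(1-T^n|\g)=1-\g\,T+(\textstyle\bigwedge^2\g-\g)T^2+\cdots.
\]
In particular $Z_\g=1-\varphi T+\cdots$.

\subsection{Types $A$, $B$, $C$ and $D$}
By Proposition~\ref{prop:converse} with $\Theta=\Theta^*=\Theta_\g$, it suffices to show that $\Theta_\g$ vanishes only on Humbert surfaces.

In types $B_t$, $C_t$ and $D_t$ the function $\delta$ is a determinant $\det(f_i(r_j))$ \cite{RS}, where $(f_i)$ is a basis of
\[
V(2t-1,\tfrac12,-1)^-,\qquad V(2t+2,0,1)^-,\qquad V(2t-2,0,1)^+
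\]
respectively. So $\Theta_\g$ is a multiple of a theta determinant with $V=V'$, with $z$ doubled in type $B_t$. Proposition~\ref{prop:zeros} applies.

In type $A_{N-1}$, take $V=V'=V(N,0,1)$ and expand $\det\mathcal M(\xi)$ as in \eqref{eq:det}. A vector of $\Z^N$ with distinct entries modulo $N$ is uniquely $\rr+j(1,\dots,1)$, with $\delta(\rr)\ne0$ and $j\in\frac{N-1}2+\Z$. Its sign is $\delta(\rr)$ times a sign depending only on $j$. Hence $\det\mathcal M(\xi)$ is $\Theta_\g$ times a theta function of $\xi$, and the first assertion of Proposition~\ref{prop:zeros} applies.

\subsection{Types $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$}
After cancellation, $\varphi$ takes the form of Vogel's dimension formula \cite{Vo,MV}:
\begin{equation}\label{eq:Vogel}
\varphi=-\prod_{i=1}^3\frac{[H-a_i]}{[a_i]}=\sum c(k,l)p^kq^l,\qquad H=2(a_1+a_2+a_3),
\end{equation}
with the following parameters.
\[
\begin{array}{|c|c|c|c|c|c|}\hline
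&G_2&F_4&E_6&E_7&E_8\\\hline
(a_1,a_2,a_3)&(-3,5,4)&(-2,5,6)&(-1,3,4)&(-1,4,6)&(-1,6,10)\\
H&12&18&12&18&30\\
\omega&7/12&13/6&13/4&133/24&31/3\\\hline
\end{array}
\]
The next two lemmas are proved in the appendices.

\begin{lm}\label{lm:pos}
If $l^2>4H^2k$, then $\sum_{j\ge1}c(j^2k,jl)\ge0$.
\end{lm}

\begin{lm}\label{lm:two}
In type $E_8$, the coefficients of $T^2$ in $Z_\g$ and $\B(\varphi;T)$ agree.
\end{lm}

At $p=0$ the function $\varphi$ is the principally specialized adjoint character. Hence $\vt_\g(z\rho)=\eta^{c(0,0)}\prod_{l>0}([l]/\eta)^{c(0,l)}$. Put
\[
\Psi=T^\omega\vt_\g(z\rho)\B(\varphi;T).
\]
We use Borcherds' theorem in the form of Gritsenko--Nikulin \cite{GN}, \cite[Theorem 3.3]{GPY}. It states that $\Psi$ is the Fourier--Jacobi expansion of a meromorphic paramodular form, whose multiplicities along its divisor are sums of the kind in Lemma~\ref{lm:pos}. So $\Psi$ is holomorphic. By Koecher's principle it has no polar monomial. The same is true of $\Theta_\g$.

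Suppose that $\Theta_\g\ne\Psi$, and let $T^{\omega+n}f$ be the first term of the difference. Then $n\ge2$ and $f=\vt_\g(z\rho)D$ with $0\ne D\in J_{nH^2}$. In type $E_8$ we have $n\ge3$ by Lemma~\ref{lm:two}. Put $y=\omega+n$, so that $f$ has index $M=H^2y$, and
\[
\beta(x)=\ord(\vt_\g(z\rho),x)=\omega-\frac12\sum_{\alpha\in R_+}\{(\alpha,\rho)x\}\big(1-\{(\alpha,\rho)x\}\big).
\]
Lemma~\ref{lm:valence} gives
\begin{equation}\label{eq:upper}
\int_0^1\ord(f,x)\,dx\le\int_0^1\beta(x)\,dx=\frac\ell{24}.
\end{equation}

We compare this with two lower bounds. First,
\[
\Psi=(Tp)^\omega\prod_{\alpha\in R_+}\big(q^{(\alpha,\rho)/2}-q^{-(\alpha,\rho)/2}\big)\prod_{\substack{j,k\ge0\\(j,k)\ne(0,0)}}\prod_l(1-T^jp^kq^l)^{c(jk,l)}
\]
is symmetric in $T$ and $p$, as is $\Theta_\g$. Hence $\ord(f,0)\ge y$.

Second, let $x\in\frac1H\Z$. If $\delta(\rr)\ne0$, the numbers $(\alpha,\rr)$ modulo $H$ are, up to sign, a permutation of the $(\alpha,\rho)$. So $\ord(\Dim(\rr),x)=0$. In particular $\ord(\varphi,dx)=0$ for all integers $d$, which gives $\ord(\varphi|V_j,x)\ge0$ for all $j$. Hence $\ord(D,x)\ge0$ and $\ord(f,x)\ge\beta(x)$.

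The order of each monomial of $f$ is a nonnegative quadratic polynomial with leading coefficient $M$, so its square root is $\sqrt M$-Lipschitz. A bound $\ord(f,x_0)\ge b$ therefore implies
\[
\ord(f,x)\ge\big(\sqrt b-\sqrt M\,|x-x_0|\big)^2\qquad\text{for }|x-x_0|\le\sqrt{b/M}.
\]
The right side has integral $\frac23b^{3/2}/\sqrt M$ over this interval, whose radius is at most $1/H$ when $b\le y$. Let $I\subset\frac1H\Z\cap(0,1)$ consist of points at distance at least $2/H$ from each other and from $\Z$. Then \eqref{eq:upper} yields
\begin{equation}\label{eq:ineq}
y+y^{-1/2}\sum_{x\in I}\beta(x)^{3/2}\le\frac{\ell H}{16}.
\end{equation}

In types $F_4$, $E_7$, $E_8$, the number $(\alpha,\rho)$ is odd for $8$, $35$, $64$ positive roots. In type $E_8$ it is prime to $3$ for $84$ of them, and lies in each of the classes $\pm1$, $\pm2$ modulo $5$ for $50$ of them. This gives the following table. Its third column is the left side of \eqref{eq:ineq} at the least possible $n$, rounded down.
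\[
\begin{array}{|c|c|c|c|}\hline
\text{type}&\text{values of $\beta$ on $I$}&\text{left side}&\ell H/16\\\hline
G_2&I=\emptyset&2.58&1.5\\
F_4&\beta(1/2)=7/6&4.78&4.5\\
E_6&I=\emptyset&5.25&4.5\\
E_7&\beta(1/2)=7/6&8.00&7.875\\
E_8&\beta(1/2)=7/3,\ \beta(j/3)=1,\ \beta(j/5)=1/3&15.06&15\\\hline
\end{array}
\]
The left side increases with $n$, so \eqref{eq:ineq} fails in every case. Thus $\Theta_\g=\Psi$, and Theorem~\ref{thm:Lie} is proved. \qed

\appendix

\section{Proof of Lemma \ref{lm:pos}}

We locate all negative polar coefficients of $\varphi$, and compensate each of them by a positive one.

\emph{Step 1: negative terms.} Fix an irrational $x$, and put $b_i=\{a_ix\}-\frac12$ and $b=b_1+b_2+b_3$. Expand the numerators in \eqref{eq:Vogel} as theta series. Expand the denominators by the product formula, as geometric series in monomials of positive order at $x$. We obtain terms indexed by $(k_1,k_2,k_3)\in\Z^3$, of sign $-(-1)^{k_1+k_2+k_3}$ and order
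\[
E=\tfrac12\sum_iy_i(y_i-2b_i),\qquad y_i=2b+k_i.
\]
Each is multiplied by a series $1+\cdots$ with nonnegative coefficients, whose other monomials have order at least $\min_i\operatorname{dist}(a_ix,\Z)$.

Suppose that a term is negative and has $E<0$. We claim that one of the following holds for $\xi=x$ or $\xi=-x$, with $y=\{H\xi\}$:
\begin{enumerate}
\item[(i)] $\{a_1\xi\}+\{a_2\xi\}+\{a_3\xi\}<\frac12$;
\item[(ii)] $\lfloor H\xi\rfloor$ is odd and $E=\{a_i\xi\}+\{a_j\xi\}-y(1-y)$ for some $i\ne j$;
\item[(iii)] $\lfloor H\xi\rfloor$ is even and $E=\{a_i\xi\}-y(\frac12-y)$ for some $i$.
\end{enumerate}

To prove this, we may change the sign of $x$ and the numbering so that $y_1,y_2<0$. Let $w=\{-Hx\}$ and write $2b=-w-J$ with $J\in\Z$. Put $e_i=\{a_ix\}$ if $y_i<0$, and $e_i=\{-a_ix\}$ otherwise. Then
\[
2E=\sum_i|y_i|(|y_i|-1)+2\sum_i|y_i|e_i.
\]
If $y_3<0$, then $2(e_1+e_2+e_3)=3-w-J$. If $y_3>0$, then $2(e_1+e_2-e_3)=1-w-J$. Either relation gives $2\sum|y_i|e_i\ge w(1-w)$. Also, $|y_i|(|y_i|-1)$ equals $-w(1-w)$ if $|y_i|<1$, and is at least $w(1-w)$ otherwise. So $E<0$ forces all $|y_i|<1$.

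If $y_3=-w$, the sign condition says that $J$ is even, and $E=w^2-Jw/2$. So $J=2$, which gives (i). If $y_3=1-w$, then $J$ is odd, $J\le1$, and $E=w^2-w(1+J/2)+e_3$. So $J=1$ or $J=-1$, which give (ii) and (iii). This proves the claim.

\emph{Step 2: solving the inequalities.} Return to the numbering of the table. Since $a_3=2(a_1+a_2)$, case (i) requires $\{a_1\xi\}+\{a_2\xi\}<\frac16$. This sum is at least $1/a_2$, so (i) never occurs.

For each value of $\lfloor H\xi\rfloor$, the condition $E<0$ in (ii) or (iii) is a piecewise quadratic inequality in $y$. For example, in type $E_8$ with $\lfloor30\xi\rfloor=27$, we have $\{-\xi\}=(3-y)/30$ and $\{10\xi\}=y/3$. Case (ii) then gives $\frac15<y<\frac12$, that is, $\frac1{12}<1-\xi<\frac7{75}$.

The complete list of solutions, modulo $x\mapsto\pm x+\Z$, is contained in the following set $U$. It consists of closed intervals of radius less than $1/(dH)$ around the fractions with the listed denominators $d$, and of the listed further intervals.
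\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|}\hline
\text{type}&d&\text{further intervals}\\\hline
G_2&1,2&(\frac38,\frac7{18}),\ (0.196,\,0.205)\\
F_4&1,3&(\frac{11}{27},\frac5{12}),\ (0.196,\,0.203)\\
E_6,E_7&1,2,3&\text{none}\\
E_8&1,2,3,5&(\frac1{18},\frac3{50}),\ (\frac1{12},\frac7{75}),\ (\frac3{20},\frac7{45})\\\hline
\end{array}
\]

\emph{Step 3: compensation.} Suppose that $c(k,l)<0$ and $D=l^2-4H^2k>0$, and put $Q(x)=k-lx+H^2x^2$. By the symmetries of $\varphi$, we may assume that the interval where $Q<0$ lies in one interval of $U$. Its endpoints are $(l\pm\sqrt D)/2H^2$. We show that $c(k,l)=-1$ and $c(d^2k,dl)\ge1$ for a suitable $d$.

The two intervals with decimal endpoints cannot occur. They would require $l=58$ in type $G_2$, and $l\in\{129,130\}$ in type $F_4$. Since $D\equiv l^2\bmod4H^2$, this gives $D\ge52$, and the interval where $Q<0$ is too long.

Near a fraction $x_0$ of denominator $d$, we have $Q(x_0)\in\frac1d\Z$ and $|Q(x_0)|<d^{-2}$. So $Q(x_0)=0$ and $\sqrt D=|Q'(x_0)|$. By the product formula,
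\[
\sum_{Q(x_0)=0}c(k,l)\,q^{Q'(x_0)}=\pm\prod_{d\mid a_i}\frac{q^{(H-a_i)/2}-q^{-(H-a_i)/2}}{q^{a_i/2}-q^{-a_i/2}}.
\]
For $d=1$ this is the adjoint character, which has no negative coefficient. For $d>1$ its coefficients lie in $\{0,\pm1\}$, and $d\sqrt D$ takes the following values:
\[
G_2:4;\qquad F_4:9;\qquad E_6:4,9;\qquad E_7:4,8,16,9;\qquad E_8:4,8,16,28,9,27,25.
\]
By periodicity $c(d^2k,dl)=c(0,d\sqrt D)$. This is the number of roots with $(\alpha,\rho)=d\sqrt D$, which is positive in each case.

On each of the five remaining intervals, exactly one negative term has $E<0$. There $E>-\frac1{40}$, while $\operatorname{dist}(a_ix,\Z)\ge\frac1{27}$. So $Q=E$ and $c(k,l)=-1$. The data are as follows, where $\sim$ denotes equivalence under $x\mapsto1-x$.
\[
\begin{array}{|c|c|c|c|l|}\hline
\text{type}&(k,l)&d&d\sqrt D&(d^2k,dl)\\\hline
G_2&(21,110)&2&4&\sim(8,68)=(7,64)+(1,4)\\
F_4&(55,267)&2&6&\sim(10,114)=(11,120)-(1,6)\\
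E_8&(3,104)&3&12&(27,312)=(29,324)-2(1,6)\\
E_8&(7,159)&2&18&(28,318)=(29,324)-(1,6)\\
E_8&(21,275)&2&10&(84,550)=(87,560)-(3,10)\\\hline
\end{array}
\]
For each pair in the last column, expand $\varphi$ near the point where its polynomial is minimal. That point lies outside $U$, so all terms of negative order there are positive. The displayed decomposition exhibits the pair as the term of lowest order times a monomial from one of the geometric series. Hence its coefficient is at least $1$.

Finally, consider a sum $\sum_jc(j^2k,jl)$. Each negative term, of index $j$, is compensated by the term of index $dj$. Within each type the value $d\sqrt D$ determines $D$, so distinct negative terms are compensated by distinct positive terms. \qed

\section{Proof of Lemma \ref{lm:two}}

Let $\vt_1=\vt$, and let $\vt_2,\vt_3,\vt_4$ be the even Jacobi theta functions. For generic $a,b,c$ and $t=a+b+c$, we claim that
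\begin{equation}\label{eq:four}
\Sigma:=\sum_{i=1}^4\prod_{x\in\{a,b,c\}}\frac{\vt_i(2t-x)}{\vt_i(x)}
=2\prod_{x\in\{a,b,c\}}\frac{\vt(t+x)\vt(2t-2x)}{\vt(2x)\vt(t-x)}.
\end{equation}
The function
\[
\vt'(0)\,\frac{\vt(y+2t-a)\,\vt(y-2t+b)\,\vt(y+2t-c)\,\vt(2y-2b)}{\vt(y+a)\,\vt(y-b)\,\vt(y+c)\,\vt(2y)}
\]
is elliptic in $y$. Its residues at the four half-periods add up to $-\vt(2b)\Sigma/2$. Its only other poles are $-a$ and $-c$, and their residues add up to
\[
\frac{\vt(2t-2a)\,\vt(2t-2c)\,\vt(t+b)}{\vt(c-a)\,\vt(a+b)\,\vt(b+c)\,\vt(2a)\,\vt(2c)}\;G,
\]
where
\begin{align*}
G&=\vt(3a+b+2c)\vt(b+c)\vt(2c)-\vt(2a+b+3c)\vt(a+b)\vt(2a)\\
&=\vt(c-a)\,\vt(t+a)\,\vt(t+c)\,\vt(2a+2c)/\vt(a+c).
\end{align*}
For the last equality, note that both sides are theta functions of order two in $b$ with the same multipliers. They agree at $b=-2a-c$ and at $b=-c$, whereas the zeros of a nonzero function of this kind add up to $-3a-3c$. This proves \eqref{eq:four}.

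Now take $(a,b,c)=(-z,6z,10z)$. Up to factors independent of $y$, the functions $\vt(2\tau,2y)$, $\vt(\frac{\tau+1}2,y)$ and $\vt(\frac\tau2,y)$ are $\vt_1\vt_2$, $\vt_1\vt_3$ and $\vt_1\vt_4$. Hence the coefficient of $T^2$ in $\B(\varphi;T)$ is
\[
\tfrac12\varphi^2-\varphi|V_2=-\tfrac12\varphi\Sigma=\frac{[14][18][21][24][25][31][32]}{[1][2][5][6][9][12][16]}.
\]
The module $\bigwedge^2\g-\g$ is irreducible of dimension $30380$, with highest weight $\varpi_7$ in Bourbaki's numbering. So the coefficient of $T^2$ in $Z_\g$ is $\Dim(\rho+\varpi_7)$, and its defining product telescopes to the same quotient. \qed

\begin{thebibliography}{CRV}
\bibitem[AW]{AW} S. Albion Ferlinc and J. J. Wen, \emph{Ext operators for wreath Macdonald polynomials}, arXiv:2508.10772.
\bibitem[BL]{BL} C. Birkenhake and H. Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.
\bibitem[Bo]{Bo} R. E. Borcherds, \emph{Automorphic forms on $O_{s+2,2}(\mathbb R)$ and infinite products}, Invent. Math. 120 (1995).
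\bibitem[Br]{Br} J. H. Bruinier, \emph{Borcherds products on $O(2,l)$ and Chern classes of Heegner divisors}, Lecture Notes in Math. 1780, Springer, 2002.
\bibitem[CRV]{CRV} E. Carlsson and F. Rodriguez Villegas, \emph{Vertex operators and character varieties}, Adv. Math. 330 (2018).
\bibitem[DH]{DH} P.-O. Dehaye and G.-N. Han, \emph{A multiset hook length formula and some applications}, Discrete Math. 311 (2011).
\bibitem[EZ]{EZ} M. Eichler and D. Zagier, \emph{The theory of Jacobi forms}, Birkh\"auser, 1985.
\bibitem[GN]{GN} V. Gritsenko and V. Nikulin, \emph{Automorphic forms and Lorentzian Kac--Moody algebras II}, Internat. J. Math. 9 (1998).
\bibitem[GPY]{GPY} V. Gritsenko, C. Poor and D. S. Yuen, \emph{Borcherds products everywhere}, J. Number Theory 148 (2015); arXiv:1312.6332.
\bibitem[GSZ]{GSZ} V. Gritsenko, N.-P. Skoruppa and D. Zagier, \emph{Theta blocks}, arXiv:1907.00188.
\bibitem[Ha]{Ha} G.-N. Han, \emph{The Nekrasov--Okounkov hook length formula: refinement, elementary proof, extension and applications}, Ann. Inst. Fourier 60 (2010).
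\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.
\bibitem[Ig]{Ig} J. Igusa, \emph{Theta functions}, Springer, 1972.
\bibitem[LW]{LW} C. Lecouvey and D. Wahiche, \emph{Macdonald identities, Weyl--Kac denominator formulas and affine Grassmannian elements}, SIGMA 21 (2025), 023.
\bibitem[LLZ]{LLZ} J. Li, K. Liu and J. Zhou, \emph{Topological string partition functions as equivariant indices}, Asian J. Math. 10 (2006).
\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Affine root systems and Dedekind's $\eta$-function}, Invent. Math. 15 (1972).
\bibitem[MV]{MV} R. L. Mkrtchyan and A. P. Veselov, \emph{Universality in Chern--Simons theory}, JHEP 08 (2012), 153.
\bibitem[NO]{NO} N. Nekrasov and A. Okounkov, \emph{Seiberg--Witten theory and random partitions}, in The unity of mathematics, Progr. Math. 244, 2006.
\bibitem[Pe]{Pe} M. P\'etr\'eolle, \emph{A Nekrasov--Okounkov type formula for $\widetilde C$}, Adv. in Appl. Math. 79 (2016).
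\bibitem[RW]{RW} E. M. Rains and S. O. Warnaar, \emph{A Nekrasov--Okounkov formula for Macdonald polynomials}, J. Algebraic Combin. 48 (2018).
\bibitem[RS]{RS} H. Rosengren and M. Schlosser, \emph{Elliptic determinant evaluations and the Macdonald identities for affine root systems}, Compos. Math. 142 (2006).
\bibitem[Vo]{Vo} P. Vogel, \emph{The universal Lie algebra}, preprint, 1999.
\bibitem[Wae]{Wae} R. Waelder, \emph{Equivariant elliptic genera and local McKay correspondences}, Asian J. Math. 12 (2008).
\bibitem[Wah]{W} D. Wahiche, \emph{Some combinatorial interpretations of the Macdonald identities for affine root systems and Nekrasov--Okounkov type formulas}, arXiv:2306.08071.
\bibitem[WW]{WW} A. Walsh and S. O. Warnaar, \emph{Modular Nekrasov--Okounkov formulas}, arXiv:1902.03386.
\bibitem[We]{We} B. W. Westbury, \emph{Universal characters from the Macdonald identities}, Adv. Math. 202 (2006).
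\bibitem[YY]{YY} S. Yanagida and K. Yoshioka, \emph{Semi-homogeneous sheaves, Fourier--Mukai transforms and moduli of stable sheaves on abelian surfaces}, arXiv:0906.4603.
\end{thebibliography}

\end{document}
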